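\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Shrinking generalized Ricci solitons]{Shrinking Generalized Ricci Solitons on the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a gradient shrinking generalized Ricci soliton on $S^3$ with nonzero torsion. Hence Ivey's classification of compact three-dimensional shrinkers does not extend to the generalized Ricci flow. We also obtain compact examples in all higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian manifold $(M,g)$ together with a closed $3$-form $H$, and write $H^2_{ij}=H_{ikl}H_j{}^{kl}$. We call $(g,H,f)$ a \textit{gradient generalized Ricci soliton} with constant $\lambda$ when
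\begin{equation}\label{eq:sol}
\begin{split}
\Ric-\tfrac14H^2+\nabla^2f&=\lambda g,\\
d\left(d^*H+i_{\nabla f}H\right)&=2\lambda H.
\end{split}
\end{equation}
It is \textit{shrinking}, \textit{steady} or \textit{expanding} according as $\lambda$ is positive, zero or negative. A shrinker generates a solution $(1-2\lambda t)\varphi_t^*(g,H)$, with $\varphi_t$ diffeomorphisms, of the \textit{generalized Ricci flow}
\[
\frac{\partial}{\partial t}g=-2\Ric+\frac12H^2,\qquad \frac{\partial}{\partial t}H=-dd^*H.
\]
Shrinkers are thus the basic models for finite time singularities of this flow.

When $H=0$, every compact three-dimensional shrinker is a quotient of the round sphere. Our main result is that this rigidity fails in the presence of torsion.

\begin{thm}\label{thm:main}
For some $\lambda\in(0,1)$ there is a smooth, $SO(3)$-invariant, gradient shrinking generalized Ricci soliton $(g,H,f)$ on $S^3$ with constant $\lambda$ and the following properties.
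\begin{itemize}
\item[(a)] The torsion is $H=(e^f-\lambda e^{-f})\,dV_g$, and $H\not\equiv0$.
\item[(b)] Both $g$ and $f$ are invariant under reflection in the equator, and $f$ strictly decreases from each pole to the equator.
\item[(c)] The metric $g$ does not have constant curvature.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:all}
In every dimension $n\geq3$ there is a compact, simply connected, gradient shrinking generalized Ricci soliton with $H\not\equiv0$.
\end{thm}

The constant $\lambda$ in Theorem \ref{thm:main} is a shooting parameter. We fix the scale by requiring $f=0$ at a pole, and obtain one solution near that pole for each $\lambda\in[0,1]$. At $\lambda=1$ it is the round shrinking sphere with $H=0$. At $\lambda=0$ it is the asymptotically conical steady soliton of Cochran and Womack \cite{CW}. We show that some solution in between closes up smoothly.

The classical rigidity theorem is due to Ivey \cite{Ivey}. Its proof combines the Hamilton--Ivey pinching estimate with Hamilton's work on three-manifolds of positive curvature \cite{Ham}. For the generalized flow, compact expanders have $H=0$ (see \cite{GFS}), while Streets \cite{Str} found nontrivial steady solitons on $S^3$. Much less is known about shrinkers, because the natural analogue of Perelman's entropy is not monotone \cite[Chapter 6]{GFS}.

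The closest earlier work on shrinkers is that of Li and Ye \cite{LY}, who wrote down the $SO(3)$-invariant equations and found a noncompact example on $S^2\times\mathbb R$. We know of no compact example with $H\not\equiv0$ in the literature. In fact, Theorem 1.1 of \cite{LY} asserts that no compact gradient example exists in any dimension. Our theorems contradict that assertion. Its proof mixes two conventions for the norm of a differential form, as we explain in Remark \ref{rmk:LY}.

Our method comes from \cite{CW}, where the $SO(3)$-invariant steady solitons of Podest\`a and Raffero \cite{PR} are extended to a full classification. We borrow two ideas from that paper. The weighted mean curvature of the orbits is monotone and controls the solution, and at the critical parameter the equations reduce to a planar system in which the soliton spirals into a cone. Playing a conical limit against the round metric to produce a reflection symmetric solution goes back to B\"ohm's Einstein metrics on spheres \cite{Bohm}. The new ingredients are the relation between $H$ and $f$ in Theorem \ref{thm:main}(a), which reduces the problem to a single parameter, and an explicit trapping region for the singular shrinker that emerges from the cone. No step relies on numerical computation.

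The last section treats higher dimensions. Products with spheres cover $n\geq5$, and in dimension four there are closed form examples coming from Einstein--Weyl geometry.

\section{Results}

We prove Theorem \ref{thm:main} in several steps, starting with a reduction of \eqref{eq:sol}. For a fixed $\lambda$, put
\begin{equation}\label{eq:EF}
E(f)=\tfrac12\left(e^{2f}+\lambda^2e^{-2f}\right),\qquad F(f)=\lambda-e^{2f}.
\end{equation}
These functions satisfy
\begin{equation}\label{eq:EFid}
E\geq\lambda,\qquad \frac{d}{df}(E+F)=-2E.
\end{equation}

\begin{prop}\label{prop:reduce}
Suppose that an oriented three-manifold $(M,g)$ and a function $f$ satisfy
\begin{equation}\label{eq:red}
\Ric+\nabla^2f=E(f)\,g,\qquad \Delta f-|\nabla f|^2=F(f).
\end{equation}
Then \eqref{eq:sol} holds with $H=(e^f-\lambda e^{-f})\,dV_g$.
\end{prop}

\begin{proof}
For $H=q\,dV_g$ we have $H^2=2q^2g$ and $d^*H=-i_{\nabla q}dV_g$. So \eqref{eq:sol} reads
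\begin{equation}\label{eq:q}
\Ric+\nabla^2f=\left(\lambda+\tfrac12q^2\right)g,\qquad \operatorname{div}(q\nabla f-\nabla q)=2\lambda q.
\end{equation}
Take $q=e^f-\lambda e^{-f}$. Then $\lambda+\frac12q^2=E$, which gives the first equation. Also $q\nabla f-\nabla q=-2\lambda e^{-f}\nabla f$, whose divergence is $-2\lambda e^{-f}F=2\lambda q$.
\end{proof}

\begin{rmk}
Here is how one finds this choice of $q$. The first equation of \eqref{eq:q} defines a Ricci almost soliton in the sense of \cite{PRRS}. By the Bianchi identity, $q$ and $F=\Delta f-|\nabla f|^2$ are locally functions of $f$ wherever $q\neq0$ and $df\neq0$. The second equation then becomes
\[
(q_{ff}-q)|\nabla f|^2+(q_f-q)F+2\lambda q=0.
\]
Our choice removes the gradient term and solves what remains. The second identity in \eqref{eq:EFid} says that it is compatible with the Bianchi identity.
\end{rmk}

Now let
\[
g=dt^2+\phi^2(t)g_{S^2},\qquad f=f(t),\qquad a=\frac{\phi'}{\phi}.
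\]
As in \cite{CW}, we work with the weighted mean curvature $h=2a-f'$ of the orbits. The radial and tangential parts of the first equation in \eqref{eq:red} are
\begin{equation}\label{eq:radtan}
-h'-2a^2=E,\qquad -a'-ha+\phi^{-2}=E,
\end{equation}
and the second equation is $f''+hf'=F$. Since $2a=h+f'$, two of these three equations form the closed system
\begin{equation}\label{eq:sys}
\begin{split}
f''&=-hf'+F(f),\\
h'&=-\tfrac12(h+f')^2-E(f).
\end{split}
\end{equation}

\begin{lem}\label{lem:local}
For $|\lambda|<2$, the system \eqref{eq:sys} has a unique solution near $t=0$ such that $f$ is analytic and even, $\eta=h-2/t$ is analytic and odd, and $f(0)=0$. It depends analytically on $\lambda$, and $f''(0)=(\lambda-1)/3$. Set
\[
\phi(t)=t\exp\left(\frac12\int_0^t(\eta+f')\right).
\]
Then $(g,f)$ is smooth at $t=0$. On the whole interval of existence it solves \eqref{eq:red} and obeys the conservation law
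\begin{equation}\label{eq:cons}
h^2-2a^2+E+F=\frac{2}{\phi^2}.
\end{equation}
\end{lem}

\begin{proof}
With $v=f'$, the problem is equivalent to
\begin{align*}
f(t)&=t\int_0^1v(rt)\,dr,\qquad v(t)=t\int_0^1r^2\,(F-\eta v)(rt)\,dr,\\
\eta(t)&=-2\int_0^1r\,v(rt)\,dr-t\int_0^1r^2\left(\tfrac12(\eta+v)^2+E\right)(rt)\,dr.
\end{align*}
Consider triples of bounded holomorphic functions on $\{|t|<\epsilon\}$, with the norm $\max(\|f\|_\infty,\|v\|_\infty,\frac12\|\eta\|_\infty)$. The only term on the right without a factor $t$ is linear and has norm at most $\frac12$. For small $\epsilon$ the right side is therefore a contraction of the closed unit ball, uniformly for complex $|\lambda|\leq2$. It preserves the stated parities. This gives existence, uniqueness and analytic dependence, and the second equation gives $f''(0)$.

The function $\phi$ is odd with $\phi'(0)=1$, so $g$ and $f$ are smooth at the origin. Moreover $\phi'/\phi=\frac12(h+f')$, as required. Adding the equations in \eqref{eq:sys} gives
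\begin{equation}\label{eq:aprime}
2a'=F-E-2a^2-hf'.
\end{equation}
Let $I$ be the left side of \eqref{eq:cons}. By \eqref{eq:EFid}, \eqref{eq:sys} and \eqref{eq:aprime},
\[
I'=-2h(2a^2+E)-2a(F-E-2a^2-hf')-2Ef'=-2aI.
\]
Hence $\phi^2I$ is constant, and its limit at $t=0$ is $2$. This proves \eqref{eq:cons}. Finally, \eqref{eq:cons} and \eqref{eq:aprime} give
\[
\phi^{-2}-a'-ha=E+\tfrac12h(h+f'-2a)=E,
\]
which is the tangential equation in \eqref{eq:radtan}.
\end{proof}

From now on, ``the solution'' means the maximal extension of the one in Lemma \ref{lem:local}. The first zero of $h$ will be our candidate for the equator.

\begin{lem}\label{lem:T}
For $\lambda\in(0,1]$, the function $h$ is strictly decreasing and vanishes at a finite time $T_\lambda$ inside the interval of existence. The time $T_\lambda$ is continuous in $\lambda$.
\end{lem}

\begin{proof}
We have $h'\leq-\lambda$ and $h\to+\infty$ as $t\to0$. Also
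\[
\left(\tfrac12(f')^2+\tfrac12e^{2f}-\lambda f\right)'=-h(f')^2.
\]
Since $\frac12e^{2f}-\lambda f\to+\infty$ as $f\to\pm\infty$, both $f$ and $f'$ stay bounded while $h\geq0$. So the solution continues until $h$ reaches zero, which takes finite time. The zero is simple, so it varies continuously.
\end{proof}

Our goal is a value of $\lambda\in(0,1)$ with $f'(T_\lambda)=0$. We will find it between the sets
\begin{align*}
\mathcal A&=\{\lambda\in(0,1):\ f'<0\text{ on }(0,T_\lambda]\},\\
\mathcal B&=\{\lambda\in(0,1):\ f'(t)>0\text{ for some }t\in(0,T_\lambda)\}.
\end{align*}
They are disjoint. Both are open by continuous dependence; for $\mathcal A$ we also use that $f'/t$ is continuous in $(t,\lambda)$ up to $t=0$, where it equals $(\lambda-1)/3<0$. It remains to see that neither set is empty.

\subsection{Nearly round solutions}
At $\lambda=1$ the solution is
\[
f=0,\qquad h=\sqrt2\cot(t/\sqrt2),\qquad T_1=\pi/\sqrt2.
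\]

\begin{prop}\label{prop:A}
Every $\lambda<1$ sufficiently close to $1$ lies in $\mathcal A$.
\end{prop}

\begin{proof}
The derivative $f_1=\partial_\lambda f|_{\lambda=1}$ is regular at the origin and satisfies
\[
f_1''+hf_1'+2f_1=1,\qquad f_1(0)=0.
\]
In terms of $r=t/\sqrt2$, this gives
\[
f_1=\tfrac12(1-\psi),\qquad \psi=\frac{\sin(\sqrt5\,r)}{\sqrt5\,\sin r},\qquad (\sin^2r\,\psi_r)_r=-4\sin^2r\,\psi.
\]
Thus $\sin^2r\,\psi_r$ starts at zero, decreases on $[0,\pi/\sqrt5]$, and increases on $[\pi/\sqrt5,\pi/2]$. Its value at $\pi/2$ is $\cos(\sqrt5\,\pi/2)<0$. Hence $\psi_r<0$ on $(0,\pi/2]$.

The analytic function $f'(t,\lambda)$ vanishes for $t=0$ and for $\lambda=1$. So $f'=t(1-\lambda)K(t,\lambda)$, with $K$ continuous near $[0,T_1]\times\{1\}$. We have $K(0,1)=-\frac13$, and $K(t,1)=-f_1'(t)/t<0$ on $(0,T_1]$. Since $T_\lambda\to T_1$, the claim follows.
\end{proof}

\subsection{The steady/conical solution}
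To study small $\lambda$, we pass to the variables
\begin{equation}\label{eq:vars}
x=\frac{\lambda}{7}e^{-2f},\qquad y=-\sqrt2\,e^{-f}f',\qquad z=\frac{e^{-f}(h-f')}{2\sqrt2},\qquad \frac{ds}{dt}=\sqrt2\,e^f.
\end{equation}
The factor $7$ only serves to simplify later coefficients. Note that
\begin{equation}\label{eq:hyz}
\sqrt2\,e^{-f}h=4z-y,\qquad \sqrt2\,e^{-f}a=2z-y.
\end{equation}
Writing a dot for $d/ds$, the system \eqref{eq:sys} becomes
\begin{equation}\label{eq:xyz}
\begin{split}
\dot x&=xy,\\
\dot y&=y^2-2yz+1-7x,\\
\dot z&=yz-z^2+\tfrac18\left(1-y^2-14x-49x^2\right).
\end{split}
\end{equation}
Conversely, $f$ and $t$ are recovered from $\dot f=-y/2$ and $\dot t=e^{-f}/\sqrt2$. So the solution of \eqref{eq:sys} continues for as long as its orbit under \eqref{eq:xyz} does.

The system \eqref{eq:xyz} does not contain $\lambda$. Steady solutions lie in the invariant plane $x=0$, and shrinking solutions lie in the invariant half-space $x>0$. The equilibrium
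\[
p_*=(0,1,1)
\]
corresponds to the cone $dt^2+\frac13t^2g_{S^2}$. The next lemma is, up to scaling, the convergence result of \cite[Section 2.2]{CW}, which is proved there by the Poincar\'e--Bendixson theorem. We include a short proof using a Lyapunov function.

\begin{lem}\label{lem:cone}
For $\lambda=0$, the orbit of the solution converges to $p_*$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $b=e^{-f}/\phi$ and $w=y-z$. By \eqref{eq:hyz}, the conservation law \eqref{eq:cons} becomes
\begin{equation}\label{eq:cons0}
8z^2=y^2+1+4b^2.
\end{equation}
So $z$ never vanishes. It is positive for small $t$, hence always. Using \eqref{eq:cons0}, we find
\[
\dot b=bw,\qquad \dot w=w(w-z)+\tfrac34-\tfrac12b^2,
\]
and therefore
\[
\frac{d}{ds}\left(\frac{w^2}{2b^2}+\frac{3}{8b^2}+\frac12\log b\right)=-\frac{zw^2}{b^2}\leq0.
\]
The function in parentheses has compact sublevel sets in $\{(w,b):b>0\}$. Thus $w$, $b$ and $1/b$ remain bounded. By \eqref{eq:cons0} with $y=z+w$, so do $y$ and $z$, and the orbit exists for all large $s$. By LaSalle's invariance principle, $w\equiv0$ on the $\omega$-limit set. This forces $b^2=\frac32$, and then \eqref{eq:cons0} gives $y=z=1$.
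\end{proof}

The linearization of \eqref{eq:xyz} at $p_*$ has the eigenvalue $1$ transverse to the plane $x=0$. Along that plane it is
\[
\begin{pmatrix}0&-2\\ \frac34&-1\end{pmatrix},\qquad\text{with eigenvalues } -\tfrac12\pm\tfrac{\sqrt5}{2}\,i.
\]
So $p_*$ is a hyperbolic saddle whose local stable manifold lies in $x=0$. Its unstable manifold is an analytic curve, and near $p_*$ it is a graph over the $x$-axis. Let $\Gamma$ be the branch in $x>0$. Geometrically, $\Gamma$ is a shrinker with a conical singularity at the origin.

\subsection{Nearly conical solutions}
The following estimate is the heart of the construction. It says that along $\Gamma$ the potential reaches a minimum strictly before $h$ vanishes.

\begin{lem}\label{lem:trap}
The orbit $\Gamma$ contains a point with $y<0<z$.
\end{lem}

\begin{proof}
On the initial arc of $\Gamma$ where $y>0$, the coordinate $x$ is increasing. We use it as the parameter, so that $x\,\frac{d}{dx}=\frac1y\frac{d}{ds}$. We will compare $y^2$ and $z/y$ with
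\[
P=1-6x+\tfrac{27}{5}x^2,\qquad Q=1+x+\tfrac35x^2.
\]

\emph{Step 1: equations for the remainders.} Put $N=y^2$ and $G=y(z-Qy)$. From \eqref{eq:xyz},
\begin{align*}
xN_x&=2(1-7x)-2(2Q-1)N-4G,\\
xG_x&=DN+B-2(Q-1)G+\frac GN\,(1-7x-3G),
\end{align*}
where
\begin{align*}
D&=Q^2-xQ_x-\tfrac18=\tfrac78+x+x^2+\tfrac65x^3+\tfrac9{25}x^4,\\
B&=\tfrac18(1-14x-49x^2)-(1-7x)Q=-\tfrac78+\tfrac{17}4x+\tfrac{11}{40}x^2+\tfrac{21}5x^3.
\end{align*}
Expanding the products gives the two identities
\begin{gather*}
2(1-7x)-2(2Q-1)P-xP_x=-\tfrac{36}5x^3-\tfrac{324}{25}x^4,\\
DP+B=x^3S,\qquad\text{where}\quad S=\tfrac{24}5-\tfrac{36}{25}x+\tfrac{108}{25}x^2+\tfrac{243}{125}x^3.
\end{gather*}
Define $\alpha$ and $\beta$ by $N=P-x^3\alpha$ and $G=x^3\beta$. Then
\begin{equation}\label{eq:ab}
\begin{split}
x\alpha_x&=\tfrac{36}5+\tfrac{324}{25}x+4\beta-\left(5+4x+\tfrac{12}5x^2\right)\alpha,\\
x\beta_x&=S-D\alpha-(1+2Q)\beta+\frac{1-7x-3G}{N}\,\beta.
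\end{split}
\end{equation}

\emph{Step 2: initial values.} The functions $N$ and $G$ are analytic at $x=0$, with values $1$ and $0$. So $(\alpha,\beta)$ is meromorphic there, and the fraction in \eqref{eq:ab} is $1+O(x)$. If $(\alpha,\beta)$ had a pole of order $j\geq1$, its leading coefficient would be an eigenvector of
\[
\begin{pmatrix}-5&4\\-\frac78&-2\end{pmatrix}
\]
with eigenvalue $-j$. This matrix has no real eigenvalues, so there is no pole. Setting $x=0$ in \eqref{eq:ab} gives $5\alpha-4\beta=\frac{36}5$ and $\frac78\alpha+2\beta=\frac{24}5$. Hence
\[
\alpha(0)=\tfrac{112}{45},\qquad\beta(0)=\tfrac{59}{45}.
\]
This point lies in the rectangle
\begin{equation}\label{eq:box}
0<\alpha<\tfrac{18}5,\qquad 0<\beta<\tfrac52.
\end{equation}

\emph{Step 3: the rectangle is trapping.} We claim that \eqref{eq:box} persists as long as $y>0$ and $x\leq\frac14$. On $[0,\frac14]$ we have $\frac{108}{25}x+\frac{243}{125}x^2<\frac{36}{25}$, and so
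\[
\tfrac{111}{25}\leq S\leq\tfrac{24}5,\qquad 0<D<\tfrac{121}{100}.
\]
Since $\frac{18}5\cdot\frac{121}{100}<\frac{111}{25}$, on the closed rectangle we obtain
\begin{equation}\label{eq:ineq}
S-D\alpha>0,\qquad N\geq P-\tfrac{18}5x^3\geq1-6x.
\end{equation}
In particular $1-7x-3G\leq N$, so the fraction in \eqref{eq:ab} is at most $1$. We now check the four sides.
\begin{itemize}
\item If $\alpha=0$, then $x\alpha_x\geq\frac{36}5>0$.
\item If $\alpha=\frac{18}5$, then $x\alpha_x\leq\frac{36}5+10-18+\left(\frac{324}{25}-\frac{72}5\right)x<0$.
\item If $\beta=0$, then $x\beta_x=S-D\alpha>0$.
\item If $\beta=\frac52$, then $x\beta_x\leq\frac{24}5-3\beta+\beta=-\frac15<0$.
\end{itemize}
This proves the claim. Since $0<N\leq P$ and $P(\frac14)=-\frac{13}{80}$, the coordinate $x$ cannot reach $\frac14$ while $y>0$. So \eqref{eq:box} holds on the entire arc.

\emph{Step 4: the end of the arc.} On the arc we have $x<\frac14$, $0<y\leq1$ and $z>Qy>0$. Also $\dot z\leq z-z^2+\frac18$, so $z$ is bounded. Thus the orbit cannot blow up while $y>0$.

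Suppose that $y>0$ for all $s$. Then $\int^\infty y\,ds<\infty$, because $y=\frac{d}{ds}\log x$. Since $\dot y$ is bounded, $y\to0$. By \eqref{eq:ineq}, the limit of $x$ is at least $\frac16$. Then $\dot y$ tends to a limit which is at most $-\frac16$, and this is impossible.

So $y$ has a first zero $s_*$. There $x\geq\frac16$ by \eqref{eq:ineq}, hence $\dot y=1-7x<0$. We also have $z(s_*)\geq0$. Suppose that $z(s_*)=0$. The function $z-Qy$ is positive before $s_*$ and zero at $s_*$, so its derivative at $s_*$ is nonpositive. On the other hand, $N(s_*)=0$ means that $P=x^3\alpha$ there. By \eqref{eq:xyz} and \eqref{eq:ineq},
\[
\frac{d}{ds}(z-Qy)\Big|_{s_*}=B=x^3S-DP=x^3(S-D\alpha)>0,
\]
a contradiction. Therefore $z(s_*)>0$, and $y<0<z$ just after $s_*$.
\end{proof}

\begin{prop}\label{prop:B}
The set $\mathcal B$ is nonempty.
\end{prop}

\begin{proof}
By the Hartman--Grobman theorem (see \cite{Perko}), the flow of \eqref{eq:xyz} is conjugate to its linearization on a neighborhood of $p_*$. By Lemma \ref{lem:cone}, there is a time $t_1$ at which the solution with $\lambda=0$ is at a point $p$ of the local stable manifold in this neighborhood.

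Take $\lambda_j\downarrow0$, and let $p_j$ be the point \eqref{eq:vars} of the corresponding solution at time $t_1$. Then $p_j\to p$, and $p_j$ lies in $x>0$, off the stable manifold. As is clear in the linear model, the forward orbits of the $p_j$ accumulate on a point of the unstable manifold other than $p_*$. This point lies on $\Gamma$, because the half-space $x>0$ is invariant.

By continuous dependence and Lemma \ref{lem:trap}, one of these orbits contains a point with $y<0<z$. At that point $f'>0$ by \eqref{eq:vars}, and $h>0$ by \eqref{eq:hyz}. As $h$ is decreasing, the corresponding time is less than $T_{\lambda_j}$. Hence $\lambda_j\in\mathcal B$.
\end{proof}

\subsection{Compact solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\mathcal A$ and $\mathcal B$ are open and disjoint, and they are nonempty by Propositions \ref{prop:A} and \ref{prop:B}. So some $\lambda\in(0,1)$ belongs to neither. Write $T=T_\lambda$. Then $f'\leq0$ on $(0,T]$, and $f'(t_0)=0$ for some $t_0\in(0,T]$.

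If $t_0<T$, then $t_0$ is an interior maximum of $f'$. So $f''(t_0)=0$, and hence $F(f(t_0))=0$. Uniqueness for the first equation of \eqref{eq:sys}, with $h$ regarded as given, makes $f$ constant. This contradicts $f''(0)<0$. Therefore $f'<0$ on $(0,T)$ and
\[
f'(T)=h(T)=0.
\]

The system \eqref{eq:sys} is invariant under $(t,f,h)\mapsto(2T-t,f,-h)$. By uniqueness, the solution extends to $(0,2T)$ with
\[
f(2T-t)=f(t),\qquad h(2T-t)=-h(t),\qquad\phi(2T-t)=\phi(t)>0.
\]
By Lemma \ref{lem:local} it is smooth at $t=0$, and by symmetry it is smooth at $t=2T$. We obtain a solution of \eqref{eq:red} on $S^3$, which is a shrinking soliton by Proposition \ref{prop:reduce}. At the poles $H=(1-\lambda)\,dV_g\neq0$. This proves (a) and (b).

If $g$ had constant curvature, then $\nabla^2f$ would be a pointwise multiple of $g$ by \eqref{eq:red}. This gives $f''=af'$, so $f'$ is a constant multiple of $\phi$. Since $f'(T)=0$, the function $f$ would be constant, which it is not. This proves (c).
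\end{proof}

\begin{rmk}
The soliton gives a generalized Ricci flow on $S^3$, with exact $H$, that contracts to a point at the Type I rate without becoming round. Along it $(1-2\lambda t)\max|H|^2$ is a positive constant. We have not determined whether $\lambda$ is unique, or whether $g$ has positive curvature.
\end{rmk}

\section{Higher Dimensional Shrinking Solitons}

In dimension four there are explicit examples with $f=0$. Fix $C>0$, and let $L\in(0,\frac\pi2)$ solve $L\tan L=C$. For $|x|<L$, set
\begin{equation}\label{eq:4d}
\begin{gathered}
\Theta=C-x\tan x,\qquad \rho=\frac{\cos x}{\sqrt{1+C}},\\
g=\frac{dx^2}{\Theta}+\Theta\,d\theta^2+\rho^2g_{S^2},\qquad H=2\rho^2\,dx\wedge dV_{S^2},
\end{gathered}
\end{equation}
where $\theta$ has period $4\pi/|\Theta_x(L)|$.

\begin{prop}\label{prop:4d}
The pair \eqref{eq:4d} extends smoothly to $S^2\times S^2$ and solves \eqref{eq:sol} with $\lambda=1$ and $f=0$.
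\end{prop}

\begin{proof}
The function $\Theta$ is even and has simple zeros at $\pm L$. With the chosen period, the first two terms of $g$ close up to a smooth metric on $S^2$, on which $x$ is a smooth function. So $g$ and $H$ are smooth, and $H$ is closed.

Choose an orthonormal frame with $e_1$ along $\partial_x$ and $e_2$ along $\partial_\theta$. The Ricci tensor is diagonal, and the warped product formulas give
\begin{align*}
\Ric_{22}&=-\tfrac12\Theta_{xx}+\Theta_x\tan x=1,\\
\Ric_{11}&=\Ric_{22}+2\Theta=1+2\Theta,\\
\Ric_{33}=\Ric_{44}&=\Theta+\Theta_x\tan x+\frac{1+C}{\cos^2x}-\Theta\tan^2x=1+2\Theta.
\end{align*}
Since $H=2\sqrt\Theta\,e^1\wedge e^3\wedge e^4$, we have $\frac14H^2=\operatorname{diag}(2\Theta,0,2\Theta,2\Theta)$. Thus $\Ric-\frac14H^2=g$.

Next, $*H=\pm2\xi^\flat$ for the Killing field $\xi=\partial_\theta$. For any Killing field, the Hodge Laplacian of $\xi^\flat$ is $2\Ric(\xi,\cdot)$, which here equals $2\xi^\flat$. The Hodge Laplacian commutes with $*$, so $dd^*H=2H$.
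\end{proof}

We claim no novelty for the metrics in \eqref{eq:4d}. They satisfy $\Ric+2\xi^\flat\otimes\xi^\flat=(1+2|\xi|^2)g$, which is the Einstein--Weyl equation in the Gauduchon gauge, and Einstein--Weyl structures with this symmetry were studied in \cite{PS,MPPS}. A link between four-dimensional Einstein--Weyl geometry and connections with skew torsion appears in \cite{GI}. What we add is the observation that these metrics are shrinking solitons.

\begin{proof}[Proof of Theorem \ref{thm:all}]
The cases $n=3$ and $n=4$ are Theorem \ref{thm:main} and Proposition \ref{prop:4d}. For $n\geq5$, take the product of the soliton in Theorem \ref{thm:main} with the round $S^{n-3}$ of Einstein constant $\lambda$, and pull back $H$ and $f$ from the first factor.
\end{proof}

\begin{rmk}\label{rmk:LY}
We return to the argument for \cite[Theorem 1.1]{LY}, as it appears in the arXiv version. Normalize $2\lambda=1$ and put $\gamma=d^*H+i_{\nabla f}H$. The entropy is constant along a compact shrinker, so its variation formula gives
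\[
\int_M\left(\tfrac12|\gamma|^2-\tfrac16|H|^2\right)e^{-f}dV=0.
\]
Here the norms are full tensor norms, so that $|H|^2=\operatorname{tr}H^2$. In \cite{LY} this is combined with $\int|\gamma|^2e^{-f}dV=\int|H|^2e^{-f}dV$, which comes from $d\gamma=H$ by integration by parts. That identity holds for the norms in which the forms $e^{i_1}\wedge\dots\wedge e^{i_p}$ have unit length. In tensor norms it reads
\[
\int_M|\gamma|^2e^{-f}dV=\frac13\int_M|H|^2e^{-f}dV.
\]
The two displayed identities are therefore the same, and they do not force $H$ to vanish.
\end{rmk}

\end{document}
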